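\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=3.2cm,top=3cm,right=3.2cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Conn}{\mathrm{Conn}_G^{D,O_i}(C)}
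\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{\textbf{On Wronskians and the quasicompactness of the stack of logarithmic $G$-connections}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a linear algebraic group over a field of characteristic zero. Fernandez Herrero showed, for connected $G$, that logarithmic $G$-connections on a smooth projective curve with residues in given adjoint orbits form an algebraic stack of finite type. We give a short proof, based on a Wronskian and on Chevalley's description of $G$ as the stabilizer of a line. It uses neither Harder--Narasimhan filtrations nor the structure theory of $G$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic $0$, and let $C$ be a smooth, projective, geometrically connected curve over $k$. Let $D=\sum_{i\in I}x_i$ be a sum of distinct $k$-points of $C$, possibly empty, and let $G$ be a linear algebraic group over $k$. When $k=\mathbb{C}$, a $G$-connection with logarithmic poles along $D$ determines a monodromy representation of $\pi_1(C\setminus D)$, and its residues govern the monodromy around the punctures \cite{deligne}. Such representations are parametrized by finitely many matrices. One expects a similar finiteness for the connections once the residue at each $x_i$ is confined to an adjoint orbit $O_i$. The purpose of this paper is to give a short proof of this finiteness.

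\begin{thm*}[= Theorem \ref{thm: main}]
The stack $\Conn$ of $G$-bundles on $C$ with a logarithmic connection along $D$ whose residue at each $x_i$ lies in $O_i$ is algebraic and of finite type over $k$.
\end{thm*}

This is the main theorem of Fernandez Herrero \cite{fh}. He assumes that $G$ is connected, which we will not need. For $G=\GL_n$, boundedness under a semistability hypothesis goes back to Simpson \cite[\S3]{simpson}, Nitsure \cite[Prop.~3.1]{nitsure}, and Inaba, Iwasaki and Saito \cite{iis}. Fedorov, Soibelman and Soibelman obtain stacks of finite type for parabolic vector bundles with connections, with fixed class and eigenvalues \cite[\S1.2.1]{fss}.

We keep the plan of \cite{fh}: pass from $G$-bundles to vector bundles, and bound the latter using the fact that the residues control the degree of any subbundle preserved by the connection. In \cite{fh} the first step requires an induction through the unipotent radical, with an obstruction theory for lifting torsors, followed by Matsushima's criterion for the reductive quotient. The second step requires the Harder--Narasimhan stratification and an estimate from Simpson's theory of $\Lambda$-modules. Each step is replaced here by a few lines.

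Section \ref{sec: prelim} carries out the first step. We realize $G$ as the stabilizer of a vector in a representation of $\GL_n\times\Gm$. A $G$-bundle is then a vector bundle and a line bundle, together with one section of an associated vector bundle. This device is not new. It is used for affine Grassmannians by Beilinson and Drinfeld \cite[\S4.5]{bd} and by Pappas and Rapoport \cite[Prop.~1.3]{pr}, and for stacks of bundles by Arasteh Rad and Hartl \cite[\S2]{ah}. We include the argument in full.

Section \ref{sec: vector} carries out the second step. A line subsheaf of large degree would have a Wronskian of large degree, and this Wronskian lies in the determinant of a subbundle preserved by the connection. The idea of playing a Wronskian against the Fuchs relation comes from multiplicity estimates in transcendence theory; see Bertrand and Beukers \cite{bb}, and Gasbarri \cite[\S3]{gasbarri} for a zero lemma on arbitrary curves. The subbundle in question also appears in the proof of \cite[Lemma~3.3]{simpson}. Our contribution is the observation that these two classical devices are enough for the whole theorem, which we deduce in Section \ref{sec: stack}.

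\section{Preliminaries}\label{sec: prelim}

\subsection{Notation and standard facts}

Schemes and products are over $k$, and $C_S$ means $C\times S$. We write $g$ for the genus of $C$, $\fg$ for the Lie algebra of $G$, and $\overline{k}$ for an algebraic closure of $k$. Twists $\cE(m)$ refer to a fixed ample line bundle $\cO(1)$ on $C$. A subbundle is a subsheaf with locally free quotient. For a linear algebraic group $H$, we let $\Bun_H$ be the fppf stack whose $S$-points are the $H$-bundles on $C_S$.

Apart from descent, Serre duality and the residue theorem, we rely on two textbook facts.
\begin{enumerate}[(F1)]
\item A closed subgroup of $\GL_n$ is the stabilizer of a line in some finite-dimensional representation of $\GL_n$. If $w$ is a vector in a finite-dimensional representation $W$ of a linear algebraic group $H$, with stabilizer $H_w$, then the orbit map identifies $H/H_w$ with a locally closed subscheme of $W$. See \cite[Thm.~5.1, Prop.~6.7]{borel}.
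\item The stack $\Bun_{\GL_n}$ is algebraic. For integers $d$ and $m$, the bundles $\cE$ of degree $d$ such that $\cE(m)$ is globally generated and $H^1(\cE(m))=0$ form an open substack $\cU_{n,d,m}$. It is the quotient of an open subscheme of a projective Quot scheme by a general linear group, so it has finite type and affine diagonal. See \cite[Thm.~4.6.2.1]{lmb} and its proof.
\end{enumerate}

\subsection{Schemes of sections}

The following lemma will parametrize both reductions of structure group and connections.

\begin{lemma}\label{lemma: sections}
Let $S$ be a scheme of finite type, $\cV$ a vector bundle on $C_S$, and $Y$ a locally closed subscheme of the total space of $\cV$. The functor sending an $S$-scheme $T$ to the set of sections of $Y\times_ST\to C_T$ is represented by a quasi-affine $S$-scheme of finite type.
\end{lemma}

\begin{proof}
We may assume that $S$ is affine. For large $a$ there is a surjection $\cO(-a)^{\oplus p}\to\cV^\vee$. Its dual makes $\cV$ a subbundle of $\cO(a)^{\oplus p}$, so we may assume that $\cV=\cO(a)^{\oplus p}$. For every scheme $T$ and every integer $b$ we have
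\begin{equation}\label{eq: kunneth}
H^0(C_T,\cO(b))=H^0(C,\cO(b))\otimes_k\cO(T).
\end{equation}
Hence the sections of $\cV$ are represented by an affine space $A$ over $S$. Let $Z\subset C_A$ be the preimage of $Y$ under the universal section. Our functor consists of the maps $T\to A$ such that $C_T\to C_A$ factors through $Z$.

As $C_A$ is Noetherian, $Z$ is the intersection of an open subscheme $Z_1$ and a closed subscheme $Z_2$. Factoring through $Z_1$ means that $T$ avoids the image of $C_A\setminus Z_1$ in $A$, and this image is closed because $C$ is proper. The subscheme $Z_2$ is cut out by finitely many sections of $\cO(b)$ for some large $b$. Expand them in a basis of $H^0(C,\cO(b))$. By \eqref{eq: kunneth}, factoring through $Z_2$ means that the coefficients, which are functions on $A$, vanish on $T$. So the functor is a locally closed subscheme of $A$.
\end{proof}

\subsection{From \texorpdfstring{$G$}{G}-bundles to vector bundles}

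\begin{prop}\label{prop: change of group}
There is an embedding $(\rho,\chi):G\hookrightarrow H=\GL_n\times\Gm$ with the following property. For every scheme $S$ of finite type and every map $S\to\Bun_H$, the fiber product $\Bun_G\times_{\Bun_H}S$ is a quasi-affine $S$-scheme of finite type.
\end{prop}

\begin{proof}
Choose a faithful representation $\rho:G\hookrightarrow\GL_n$. By (F1), $G$ is the stabilizer of a line $kw$ in a representation $W$ of $\GL_n$. Let $\chi$ be the character by which $G$ acts on this line. Make $H$ act on $W$ by $(h,t)\cdot v=t^{-1}hv$. The stabilizer of the vector $w$ is
\[
\{(h,t): hw=tw\}=(\rho,\chi)(G).
\]
By (F1) again, $H/G$ is an $H$-stable locally closed subscheme of $W$.

A map $S\to\Bun_H$ is an $H$-bundle $\cQ$ on $C_S$. The fiber product classifies reductions of $\cQ$ to $G$, that is, sections of $\cQ\times^H(H/G)$. This is a locally closed subscheme of the vector bundle $\cQ\times^HW$, so Lemma \ref{lemma: sections} applies.
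\end{proof}

\begin{remark}
The factor $\Gm$ cannot simply be dropped. If $G$ is a Borel subgroup of $\GL_2$, the fiber of $\Bun_G\to\Bun_{\GL_2}$ over the trivial bundle classifies line subbundles of $\cO_C^{\oplus2}$, and their degrees are unbounded.
\end{remark}

\section{Vector bundles with logarithmic connections}\label{sec: vector}

Fix an integer $n\geq1$ and a finite set $\Sigma\subset\overline{k}$ with $\Sigma=-\Sigma$. Let $M\geq 0$ be the largest absolute value of an integer that is a sum of at most $n|I|$ elements of $\Sigma$. Repetitions and the empty sum are allowed. Put
\[
\delta=2g-2+|I|,\qquad B=M+\tfrac{n-1}{2}\max\{\delta,0\}.
\]

In this section $K\supset\overline{k}$ is any algebraically closed field and $\Omega=\Omega^1_{C_K/K}$, so that $\deg\Omega(D)=\delta$. We consider a vector bundle $\cE$ of rank at most $n$ on $C_K$ with a logarithmic connection
\[
\nabla:\cE\longrightarrow\cE\otimes\Omega(D)
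\]
whose residues have all their eigenvalues in $\Sigma$. The constants $M$ and $B$ do not depend on $K$, $\cE$ or $\nabla$.

\subsection{The Fuchs relation}

\begin{lemma}\label{lemma: fuchs}
If $\cF\subset\cE$ is a subbundle preserved by $\nabla$, then $|\deg\cF|\leq M$.
\end{lemma}

\begin{proof}
Let $\tau_i$ be the trace of the residue of $\nabla$ on the subspace $\cF|_{x_i}\subset\cE|_{x_i}$. It is a sum of at most $n$ elements of $\Sigma$, and it is the residue at $x_i$ of the induced connection on $\det\cF$.

Take a nonzero rational section $u$ of $\det\cF$ and write $\nabla u=u\otimes\eta$, with $\eta$ a rational $1$-form. Near a closed point $x$ we have $u=z^{\ord_x(u)}e$, where $z$ is a uniformizer and $e$ generates $\det\cF$. The Leibniz rule gives $\eta=\ord_x(u)\,dz/z+\nabla e/e$. So $\res_x\eta$ equals $\ord_x(u)+\tau_i$ if $x=x_i$, and equals $\ord_x(u)$ if $x\notin D$. The residue theorem now yields $\deg\cF=-\sum_i\tau_i$ in $K$. Since $K$ has characteristic $0$, we get $|\deg\cF|\leq M$.
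\end{proof}

\subsection{The Wronskian bound}

\begin{lemma}\label{lemma: wronskian}
Every invertible subsheaf $\cL\subset\cE$ has degree at most $B$.
\end{lemma}

\begin{proof}
Let $s$ and $\xi$ be nonzero rational sections of $\cL$ and of $\Omega(D)^\vee$, and put $s_j=\nabla_\xi^{\,j}s$. Let $r$ be the largest integer such that $s_0,\dots,s_{r-1}$ are linearly independent over the function field of $C_K$; thus $1\leq r\leq n$. Their span contains $s_r$, so it is stable under $\nabla_\xi$. Let $\cF\subset\cE$ be the subbundle with this span as generic fiber. The map $\cF\to(\cE/\cF)\otimes\Omega(D)$ induced by $\nabla$ vanishes generically and has torsion-free target. Hence $\nabla$ preserves $\cF$.

Consider the Wronskian
\[
\mathrm{Wr}(s,\xi)=s_0\wedge s_1\wedge\dots\wedge s_{r-1},
\]
a nonzero rational section of $\det\cF$. For nonzero rational functions $u$ and $v$, the Leibniz rule and induction on $j$ give
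\[
\nabla_{v\xi}^{\,j}(us)\equiv uv^js_j \quad\text{modulo the span of } s_0,\dots,s_{j-1}.
\]
So $r$ and $\cF$ do not depend on $s$ and $\xi$, and $\mathrm{Wr}(us,v\xi)=u^rv^{\binom r2}\,\mathrm{Wr}(s,\xi)$. If $s$ and $\xi$ are local generators at a point, then all the $s_j$ are regular there. Therefore $s^{\otimes r}\otimes\xi^{\otimes\binom r2}\mapsto\mathrm{Wr}(s,\xi)$ defines a nonzero morphism of line bundles
\[
\cL^{\otimes r}\otimes\bigl(\Omega(D)^\vee\bigr)^{\otimes\binom r2}\longrightarrow\det\cF .
\]
Comparing degrees and using Lemma \ref{lemma: fuchs}, we find $r\deg\cL-\binom r2\delta\leq\deg\cF\leq M$. Thus $\deg\cL\leq \frac Mr+\frac{r-1}{2}\delta\leq B$.
\end{proof}

\begin{prop}\label{prop: bounded}
Let $m>B+2g-1$ be an integer. Then $|\deg\cE|\leq M$, the bundle $\cE(m)$ is globally generated, and $H^1(\cE(m))=0$.
\end{prop}

\begin{proof}
The first claim is Lemma \ref{lemma: fuchs} for $\cF=\cE$. The residues of the dual connection on $\cE^\vee$ have eigenvalues in $-\Sigma=\Sigma$, so Lemma \ref{lemma: wronskian} applies to $\cE^\vee$. For every line bundle $\cN$ of degree greater than $B+2g-2$, Serre duality then gives
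\[
H^1(\cE\otimes\cN)^\vee=\mathrm{Hom}(\cN\otimes\Omega^\vee,\,\cE^\vee)=0 .
\]
Taking $\cN=\cO(m)$ shows that $H^1(\cE(m))=0$. Taking $\cN=\cO(m)(-y)$ for a closed point $y$ shows that $H^0(\cE(m))\to\cE(m)|_y$ is surjective.
\end{proof}

\section{The stack of logarithmic \texorpdfstring{$G$}{G}-connections}\label{sec: stack}

\subsection{Connections, residues and associated bundles}\label{subsec: definitions}

We recall the definitions of \cite[\S4]{fh}, written in local trivializations. Let $\cP$ be a $G$-bundle on $C_S$. Trivialize it on an \'etale cover, and let $h$ denote the transition functions. Glue copies of $\bigl(\fg\otimes\Omega^1_{C_S/S}(D)\bigr)\oplus\cO$ by the linear maps
\[
(\alpha,f)\longmapsto\bigl(\Ad(h)\alpha-f\,dh\,h^{-1},\;f\bigr).
\]
The result is a vector bundle $\mathcal{A}(\cP)$ on $C_S$ whose formation commutes with base change in $S$. It is the twisted Atiyah bundle denoted $At^D(\cP)(D)$ in \cite{fh}. A \emph{logarithmic connection} on $\cP$ is a section of $\mathcal{A}(\cP)$ with $f=1$, that is, a compatible family of local forms $\alpha$. Since $dh\,h^{-1}$ has no poles, the residues $\res_{x_i}\alpha$ glue to a section of $\cP|_{x_i\times S}\times^G\fg$. This section is the \emph{residue} of the connection at $x_i$.

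For a representation $\varphi:G\to\GL(V)$, the local operators $d+\mathrm{Lie}(\varphi)(\alpha)$ glue to a logarithmic connection on the vector bundle $\cP\times^GV$. Its residue at $x_i$ is $\mathrm{Lie}(\varphi)(\res_{x_i}\alpha)$.

Fix adjoint orbits $O_i\subset\fg$ for $i\in I$. They are $G$-stable locally closed subschemes. We may also allow each $O_i$ to split into finitely many orbits over $\overline{k}$. Characteristic polynomials are invariant under conjugation. So, for a given $\varphi$, the eigenvalues of $\mathrm{Lie}(\varphi)(a)$ stay in a finite subset of $\overline{k}$ as $a$ runs over the geometric points of the $O_i$.

\begin{defn}
An $S$-point of $\Conn$ is a $G$-bundle $\cP$ on $C_S$ with a logarithmic connection whose residue at each $x_i$ factors through $\cP|_{x_i\times S}\times^GO_i$. Morphisms are isomorphisms of $G$-bundles that respect the connections.
\end{defn}

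Torsors and sections of vector bundles satisfy fppf descent, and factoring through a subscheme is an fppf local condition. Hence $\Conn$ is an fppf stack.

\subsection{Finiteness of the stack}

\begin{prop}\label{prop: forget}
For every scheme $S$ of finite type and every map $S\to\Bun_G$, the fiber product $\Conn\times_{\Bun_G}S$ is a quasi-affine $S$-scheme of finite type.
\end{prop}

\begin{proof}
Let $\cP$ be the given $G$-bundle on $C_S$. Apply Lemma \ref{lemma: sections} to the closed subscheme $\{f=1\}$ of $\mathcal{A}(\cP)$. It shows that logarithmic connections on $\cP$ are represented by a quasi-affine $S$-scheme $T$ of finite type. The residue of the universal connection at $x_i$ is a section of $\cP|_{x_i\times T}\times^G\fg$. The preimage of $\cP|_{x_i\times T}\times^GO_i$ under this section is a locally closed subscheme of $T$. The fiber product is the intersection of these finitely many subschemes.
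\end{proof}

\begin{thm}\label{thm: main}
Let $k$ be a field of characteristic $0$ and let $G$ be any linear algebraic group over $k$. Then $\Conn$ is an algebraic stack of finite type over $k$, with affine diagonal.
\end{thm}

\begin{proof}
Write $\cX=\Conn$. Choose $(\rho,\chi):G\hookrightarrow H$ as in Proposition \ref{prop: change of group}, and consider the composition
\[
\cX\longrightarrow\Bun_G\longrightarrow\Bun_H=\Bun_{\GL_n}\times\Bun_{\GL_1}.
\]
Let $\Sigma$ be the finite set of eigenvalues of $\pm\mathrm{Lie}(\rho)(a)$ and $\pm\mathrm{Lie}(\chi)(a)$, where $a$ runs over the geometric points of the $O_i$. Take $M$ and $m$ as in Proposition \ref{prop: bounded} for this $n$ and $\Sigma$. By (F2),
\[
\cU=\bigsqcup_{|d|,\,|e|\leq M}\cU_{n,d,m}\times\cU_{1,e,m}
\]
is an open substack of $\Bun_H$ of finite type, with affine diagonal.

A geometric point of $\cX$ maps to a vector bundle and a line bundle. By \S\ref{subsec: definitions}, both carry logarithmic connections whose residues have eigenvalues in $\Sigma$. By Proposition \ref{prop: bounded}, the pair lies in $\cU$. Since $\cU$ is open, the map $\cX\to\Bun_H$ factors through $\cU$.

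Choose a smooth surjection $S\to\cU$ from a scheme of finite type. By Propositions \ref{prop: change of group} and \ref{prop: forget},
\[
S'=\cX\times_{\cU}S=\cX\times_{\Bun_G}\bigl(\Bun_G\times_{\Bun_H}S\bigr)
\]
is a quasi-affine $S$-scheme of finite type. The map $S'\to\cX$ is a base change of $S\to\cU$, so it is representable, smooth and surjective. Thus the fppf stack $\cX$ has a smooth atlas of finite type over $k$. It is therefore algebraic \cite[Tag 05UL]{stacks} and of finite type. Finally, $\cX\to\cU$ is representable and separated because $S'\to S$ is, so $\cX$ inherits an affine diagonal from $\cU$.
\end{proof}

\end{document}
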